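\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Closed curves determined by their signatures:\\ genericity and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hickman (J. Math. Imaging Vis. 43: 206--213, 2012) claimed that a non-degenerate planar curve is determined by its Euclidean signature. Geiger and Kogan (J. Math. Imaging Vis. 63: 601--625, 2021) disproved the claim, confirmed it for simple closed curves with simple signatures, and gave a congruence criterion that requires a path along a finite quiver in addition to the signature. We extend their criterion to all closed $C^3$ curves and prove that the path is generically superfluous: for $4\le\nu\le\infty$, a Baire generic simple closed $C^\nu$ curve is determined by its signature alone among all simple closed $C^3$ curves whose vertices have measure zero. This fails for $\nu=3$, without the condition on vertices, or with ``open and dense'' in place of ``generic''. Finally, no algorithm decides whether a signature determines a given simple closed non-degenerate curve, or whether a closed phase portrait is the signature of such a curve.
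\end{abstract}

\section{Introduction}

To recognize a planar shape regardless of its position, one needs a description that is unaffected by rigid motions and by the choice of a starting point on the boundary. Calabi, Olver, Shakiban, Tannenbaum, and Haker \cite{COSTH} proposed the \emph{signature}, the set traced by the curvature $\kappa$ and its arc-length derivative $\dot\kappa$. Congruent curves share a signature. This paper concerns the converse for closed curves of class $C^3$, the natural domain of the signature, under the group $SE(2)$.

Musso and Nicolodi \cite{MN} showed that the converse fails, because circular arcs can be inserted at vertices without changing the signature. Hickman \cite{H} claimed that it holds for \emph{non-degenerate} curves, whose vertices are isolated. Geiger and Kogan \cite{GK} observed that one can also change branches at a self-intersection of the signature, and gave counterexamples. They proved the claim for simple closed curves with simple signatures \cite[Proposition 18]{GK}.\footnote{Statements of \cite{GK} are numbered as in the arXiv version.} To a signature with finitely many self-intersections they attached a quiver, and they proved that two simple closed non-degenerate curves with that signature are congruent exactly when they induce the same cyclic path on it \cite[Theorem 30]{GK}. They also asked which closed phase portraits are signatures of simple closed non-degenerate curves \cite[Remark 14]{GK}.

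Other remedies enlarge the invariant or shrink the class of curves. Hoff and Olver \cite{HO} compare the arcs between vertices together with the motions that match them. Kokot and Klein \cite{KK} give uniqueness criteria that use higher derivatives of the curvature. Kogan, Ruddy, and Vinzant \cite{KRV} compare algebraic curves with one another. There remains the question of how often the original signature suffices.

We first remove non-degeneracy and finiteness from the criterion of Geiger and Kogan (Theorem~\ref{thm-route}). If the competing curves may intersect themselves, we find that the signature determines a non-degenerate closed curve if and only if the signature is simple (Theorem~\ref{thm-jordan}). Among simple curves the answer is very different. Our main result, Theorem~\ref{thm-generic}, shows that \emph{Hickman's claim is true for a generic simple closed curve}, although the signature of such a curve is never simple. It also shows that a generic closed curve is the unique shortest closed curve with its signature. Theorem~\ref{thm-sharp} shows that the result on simple curves is sharp in three respects.

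One would then like a necessary and sufficient condition that singles out the exceptional curves. By Theorem~\ref{thm-undec}, \emph{no such condition can be checked by an algorithm}, and the realization problem of \cite[Remark 14]{GK} is undecidable as well. This holds even for $C^\infty$ curves whose quiver has one vertex and a fixed number of edges, given by exact data.

Section~\ref{sect-prelim} fixes the notation. Section~\ref{sect-cong} contains the congruence criteria for arbitrary closed curves. In Section~\ref{sect-generic} we prove the generic criterion, and in Section~\ref{sect-sharp} we construct the curves that show its sharpness. Section~\ref{sect-undec} is devoted to undecidability.

\section{Signatures, arcs, and holonomy}\label{sect-prelim}

We identify the plane with $\C$. A \emph{closed curve} $\Gamma$ is a periodic unit speed $C^3$ map $\gamma\colon\R\to\C$, taken up to a shift of the parameter. Its length $L$ is the minimal period, and it is \emph{simple} if $\gamma$ is injective on $\R/L\Z$. Two closed curves are \emph{congruent} if an element of $SE(2)$ takes one to the other, or equivalently if their curvature functions differ by a shift. For simple curves this is the congruence of oriented images used in \cite{GK}. The turning number $\xi$ is given by $\int_0^L\kappa=2\pi\xi$, and it equals $\pm1$ for a simple curve.

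For a $C^1$ function $k$ on an interval we write $\sigma_k=(k,k')$ and $V_k=\{k'=0\}$. The image of $\sigma_k$ is the \emph{phase portrait} of $k$. For the curvature of $\Gamma$ we drop the subscript, so that $V$ is the set of vertices and $S_\Gamma=\sigma(\R)$ is the signature. Lebesgue measure is denoted by $|\cdot|$.

\begin{definition}
A closed curve is \emph{thin} if $V$ has measure zero. A \emph{mate} of $\Gamma$ is a closed curve that has signature $S_\Gamma$ and is not congruent to $\Gamma$.
\end{definition}

Non-degenerate curves are thin, but a thin curve may have uncountably many vertices.

An \emph{arc} is a $C^1$ function $k\colon[0,\ell]\to\R$ with $\ell>0$. It is the curvature of the curve $\gamma(s)=\int_0^se^{i\theta}$, whose \emph{heading} is $\theta(s)=\int_0^sk$. We call $d(k)=\gamma(\ell)$ the \emph{chord}, $\omega(k)=\theta(\ell)$ the \emph{weight}, and $h(k)=(d(k),\omega(k))$ the \emph{holonomy} of $k$. If the portrait of $k_1$ ends where that of $k_2$ begins, the concatenation $k_1k_2$ is an arc, and $h(k_1k_2)=h(k_1)h(k_2)$ for the group law
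\[
(d,\omega)(d',\omega')=(d+e^{i\omega}d',\ \omega+\omega')
\]
on $\C\times\R$. An arc with $\sigma_k(0)=\sigma_k(\ell)$ is a \emph{cycle}. Its periodic extension is the curvature of an $\ell$-periodic curve exactly when $h(k)\in\{0\}\times2\pi\Z$.

The local computation in the next lemma comes from \cite{H} and \cite[Proposition 17]{GK}.

\begin{lemma}\label{lem-time}
Let $k_1,k_2$ be $C^1$ functions on open intervals $I_1,I_2$, and let $\rho\colon I_2\to I_1$ be continuous with $\sigma_{k_2}=\sigma_{k_1}\circ\rho$. If $V_{k_1}$ has empty interior, then $\rho$ is non-decreasing. Whenever $\rho$ is non-decreasing, it restricts to a measure preserving bijection $J\setminus V_{k_2}\to\rho(J)\setminus V_{k_1}$ for every interval $J\subset I_2$.
\end{lemma}

\begin{proof}
We have $V_{k_2}=\rho^{-1}(V_{k_1})$. Near a point outside $V_{k_2}$ we can write $\rho=k_1^{-1}\circ k_2$ with a local inverse, and so $\rho'=1$ there. Suppose that $a<b$ and $\rho(a)>\rho(b)$. Choose $y\in(\rho(b),\rho(a))\setminus V_{k_1}$. At the last $s\in[a,b]$ with $\rho(s)=y$ we have $\rho'(s)=1$, which is impossible. Finally, a non-decreasing $\rho$ translates the components of $J\setminus V_{k_2}$ onto disjoint intervals with union $\rho(J)\setminus V_{k_1}$.
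\end{proof}

\section{Congruence criteria for arbitrary closed curves}\label{sect-cong}

A path along a quiver records the order in which the signature is traced. This order makes sense for every signature. We say that $\Gamma_1$ and $\Gamma_2$ have the same \emph{route} if $\sigma_2=\sigma_1\circ\rho$ for an increasing homeomorphism $\rho$ of $\R$. The following extends \cite[Theorems 19 and 30]{GK} to all closed curves.

\begin{theorem}[Congruence in terms of routes]\label{thm-route}
Two closed curves are congruent if and only if they have the same route and $\rho$ can be chosen so that $|\rho(J)\cap V_1|=|J\cap V_2|$ for all bounded intervals $J$. In particular, thin curves are congruent if and only if they have the same route.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-time}, the condition says that $|\rho(J)|=|J|$ for all $J$, that is, $\rho$ is a shift.
\end{proof}

\begin{theorem}[Thin curves without thin mates]\label{thm-jordan}
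Let $\Gamma$ be a thin closed curve. If $S_\Gamma$ is a Jordan curve, then $\Gamma$ has no thin mate. Otherwise it has infinitely many pairwise non-congruent thin mates, which can be taken non-degenerate if $\Gamma$ is.
\end{theorem}

\begin{proof}
Let $S=S_\Gamma$ be a Jordan curve, and lift $\sigma$ to $\hat\sigma\colon\R\to\R$ through the universal covering $\R\to S$. Call $y\in\R$ regular if its image in $S$ is off the horizontal axis. Regular points are dense, since $\R\setminus V$ is dense. If $y=\hat\sigma(s)$ is regular, then $\kappa$ and $\hat\sigma$ are strictly monotone near $s$, and the first coordinate of $S$ is strictly monotone near $y$. The sign of $\dot\kappa(s)$ depends only on $y$, and hence so does the direction in which $\hat\sigma$ crosses $y$. Thus $\hat\sigma$ takes each regular value at most once, and is therefore monotone. It is strictly monotone because $V$ contains no interval, and it is then onto because $\sigma$ is periodic. For any other thin curve with signature $S$ the lift is a homeomorphism with the same direction, and Theorem~\ref{thm-route} applies.

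If $S$ is not a Jordan curve, there are $a,b$ with $\sigma(a)=\sigma(b)$ such that $b-a$ is not a period of $\kappa$. The restrictions of $\kappa$ to $[a,a+L]$ and $[b,b+L]$ are different cycles $u,v$ with the same base point and with holonomy $(0,2\pi\xi)$. The periodic extension $\kappa_n$ of $u^nv$ is the curvature of a thin closed curve with signature $S$, which is non-degenerate if $\Gamma$ is. The periodic function $\kappa_n(s+L)-\kappa_n(s)$ is not identically zero, so this curve is a mate. The length of the longest interval on which that function vanishes is a finite congruence invariant, and it is at least $(n-1)L$. So infinitely many classes occur.
\end{proof}

We shall use the signature quiver of \cite{GK} in the following form.

\begin{definition}
Let $k_e\colon[0,\ell_e]\to\R$ be finitely many arcs, each with finitely many critical points, and let $Q$ be the set of all points $\sigma_{k_e}(0)$ and $\sigma_{k_e}(\ell_e)$. The arcs are the \emph{edges of a quiver} if the maps $\sigma_{k_e}|_{(0,\ell_e)}$ are injective and their images are disjoint from one another and from $Q$. A \emph{closed path} is a word in the edges whose concatenation is a cycle. We identify the word with this cycle, and write $\omega_e=\omega(k_e)$.
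\end{definition}

\begin{lemma}\label{lem-path}
Let $S$ be the union of the portraits of the edges of a quiver. During one period, every closed curve with signature $S$ traces a closed path in which each edge $e$ occurs $\mu_e\ge1$ times, and
\begin{equation}\label{eq-sums}
L=\sum_e\mu_e\ell_e+|V\cap[0,L]|,\qquad 2\pi\xi=\sum_e\mu_e\omega_e+\int_{V\cap[0,L]}\kappa .
\end{equation}
If the curve is thin, its curvature is the periodic extension of that path.
\end{lemma}

\begin{proof}
The components of $S\setminus Q$ are the sets $\sigma_{k_e}((0,\ell_e))$. Each $\sigma_{k_e}|_{(0,\ell_e)}$ is injective and proper as a map to $S\setminus Q$, so it is a homeomorphism onto its image. On a component $J$ of $\R\setminus\sigma^{-1}(Q)$ we therefore have $\sigma=\sigma_{k_e}\circ\rho$ for some $e$ and some continuous $\rho\colon J\to(0,\ell_e)$. By Lemma~\ref{lem-time}, $\rho$ is non-decreasing. It is onto, because $\sigma$ maps the ends of $J$ to $Q$. The same lemma gives $|J\setminus V|=\ell_e$ and $\int_{J\setminus V}\kappa=\omega_e$, and shows that $\rho$ is a shift if the curve is thin. In particular, a period contains finitely many such $J$. What remains consists of finitely many points and intervals on which $\sigma$ is constant, and these intervals lie in $V$.
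\end{proof}

\section{Generic curves are determined by their signatures}\label{sect-generic}

Let $\mathcal I^\nu$ be the Baire space of $C^\nu$ immersions of the circle into $\C$, with the $C^\nu$ topology. The simple curves form an open subset. A set is \emph{residual} if it contains a countable intersection of open dense sets.

\begin{theorem}[Generic congruence criterion]\label{thm-generic}
Let $4\le\nu\le\infty$. There are an open dense set $\mathcal O\subset\mathcal I^\nu$ and a residual set $\mathcal R\subset\mathcal O$ with the following properties.
\begin{enumerate}
\item[(a)] Every mate of a curve $\Gamma\in\mathcal O$ is strictly longer than $\Gamma$.
\item[(b)] A simple curve in $\mathcal O$ with nowhere zero curvature has no simple mate.
\item[(c)] A curve in $\mathcal R$ has no simple thin mate. Thus a simple closed thin curve is congruent to a simple curve $\Gamma\in\mathcal R$ if and only if its signature is $S_\Gamma$.
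\end{enumerate}
\end{theorem}

In (a) and (b) the mates may be degenerate.

Call a curve \emph{normal} if $\sigma$ is an immersion of the circle whose only multiple points are transverse double points off the horizontal axis. At a vertex of a normal curve $\ddot\kappa\ne0$, so the curve is non-degenerate. The preimages $s_1,\dots,s_N$ of the double points, in cyclic order, cut $\kappa$ into the edges $e_j=\kappa|_{[s_j,s_{j+1}]}$ of a quiver. If there is no double point, we take $N=1$ and any $s_1$.

\begin{lemma}\label{lem-normal}
For $4\le\nu\le\infty$, normal curves are open and dense in $\mathcal I^\nu$. The number of double points is locally constant, and their preimages vary continuously. Moreover, let $\gamma$ be normal and let $g_1,\dots,g_N\in SE(2)$ be close to the identity. Then there is a nearby normal curve, depending continuously on the $g_j$, that equals $g_j\gamma$ near $s_j$ and has the same double points with the same preimages.
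\end{lemma}

\begin{proof}
The map $\sigma$ depends continuously on $\gamma$ in the $C^1$ topology, and immersions with only transverse double points are $C^1$-stable. This gives openness and the assertions about the double points. The map $(\kappa,\dot\kappa,\ddot\kappa)$ is a submersion on the $4$-jets of immersions. Density therefore follows from the multijet transversality theorem \cite[Chapter II, Theorem 4.13]{GG}, applied to these conditions: $\dot\kappa=\ddot\kappa=0$ at one point (codimension 2); equality of $\sigma$ at two points (codimension 2); the same with $\dot\kappa=0$ (codimension 3); and equality of $\sigma$ at three points (codimension 4).

For the last assertion take $\gamma+\sum_j\chi_j\cdot(g_j\gamma-\gamma)$, where the smooth functions $\chi_j$ have small disjoint supports and $\chi_j=1$ near $s_j$. The map $\sigma$ does not change near $s_j$, and by stability it acquires no new double points.
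\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
For $K\ge1$, let $\mathcal R_K$ be the set of normal curves such that $\sum_jn_j\omega_j\notin2\pi\Z$ for every non-constant integer vector $(n_1,\dots,n_N)$ with all $|n_j|\le K$. This set is open. If $g_j$ in Lemma~\ref{lem-normal} is a rotation through the angle $a_j$, then $\omega_j$ increases by $a_{j+1}-a_j$. So $\sum n_j\omega_j$ increases by $\sum(n_{j-1}-n_j)a_j$, a non-zero linear form in the $a_j$. Hence $\mathcal R_K$ is dense.

Call a closed path \emph{Eulerian} if it starts with $e_1$ and contains each edge exactly once. Let $\mathcal O$ be the set of normal curves for which every Eulerian path $W\ne e_1\cdots e_N$ has $d(W)\neq0$. There are finitely many such paths, so $\mathcal O$ is open.

To prove that $\mathcal O$ is dense, start from a curve in $\mathcal R_1$. Its unit tangents $T_j$ at the points $s_j$ are pairwise distinct. The curve with curvature $W$ is assembled from the pieces $\gamma|_{[s_j,s_{j+1}]}$, the $j$th being translated and multiplied by a unit complex number $\lambda_j$. These numbers are determined by $\lambda_1T_1=1$ and by the rule that $\lambda_jT_{j+1}=\lambda_kT_k$ when $e_k$ follows $e_j$ in $W$. Thus
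\[
d(W)=\sum_j\lambda_j\bigl(\gamma(s_{j+1})-\gamma(s_j)\bigr)=\sum_j(\lambda_{j-1}-\lambda_j)\,\gamma(s_j).
\]
If $W\ne e_1\cdots e_N$, then some $e_j$ is followed by an $e_k$ with $s_k\ne s_{j+1}$, and so $\lambda_j\ne\lambda_k$. Now let the $g_j$ be translations. They move the points $\gamma(s_j)$ independently and change none of the $\lambda_j$. Each $d(W)$ is a non-zero linear form in these points, so arbitrarily small translations make all the $d(W)$ non-zero. Hence $\mathcal O$ is dense, and $\mathcal R=\mathcal O\cap\bigcap_K\mathcal R_K$ is residual.

Let $\tilde\Gamma$ be a mate of $\Gamma\in\mathcal O$, and apply Lemma~\ref{lem-path} to it. If $\tilde\Gamma$ were thin with all $\mu_j=1$, its curvature would be an Eulerian path with zero chord, and it would be congruent to $\Gamma$. So either some $\mu_j\ge2$, or the vertex set of $\tilde\Gamma$ has positive measure. The first formula in \eqref{eq-sums} now gives (a). Under the hypothesis of (b), the weights and the curvature of $\tilde\Gamma$ all have the same strict sign. The second formula then gives $|\tilde\xi|>1$, so $\tilde\Gamma$ is not simple.

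Finally, let $\Gamma\in\mathcal R$ and let $\tilde\Gamma$ be thin. Then $\sum\mu_j\omega_j=2\pi\tilde\xi$, so all $\mu_j$ equal one number $\mu$. We have seen that $\mu\ge2$. Hence $\tilde\xi=\mu\xi\ne\pm1$, which proves (c).
\end{proof}

\begin{remark}
No simple curve in $\mathcal O$ is covered by \cite[Proposition 18]{GK}. Indeed, suppose that the signature of a normal curve is a Jordan curve. Its crossings with a vertical line through a regular value of $\kappa$ alternate in direction. They go right above the axis and left below it, so there are at most two. The curve then has only two vertices, and by the four vertex theorem it is not simple.
\end{remark}

\begin{remark}
A $C^4$ curve cannot change branches at a transverse double point, since $\ddot\kappa$ would jump. Separating branches by higher derivatives is the approach of \cite{KK}. In Theorem~\ref{thm-generic} every change of branch is allowed, and the obstruction is global. The proof also recovers the path of $\Gamma\in\mathcal O$ from $S_\Gamma$: it is the only Eulerian path with zero chord.
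\end{remark}

\section{An open set of curves with simple mates}\label{sect-sharp}

We now show that in Theorem~\ref{thm-generic}(c) one cannot drop thinness, take $\mathcal R$ open, or allow $\nu=3$.

\begin{theorem}[Sharpness]\label{thm-sharp}
There is a non-empty open set $\mathcal U\subset\mathcal I^3$ of simple curves such that:
\begin{enumerate}
\item[(a)] every curve in $\mathcal U$ has a simple mate;
\item[(b)] for $4\le\nu\le\infty$, the normal curves with a simple non-degenerate mate are $C^\nu$-dense in $\mathcal U\cap\mathcal I^\nu$;
\item[(c)] the thin curves with a simple thin mate are residual in $\mathcal U$.
\end{enumerate}
\end{theorem}

The mates close up by rotational symmetry, as in \cite[Lemma 4]{MN}. The next lemma makes them simple. Put $\Delta=2\pi/100$.

\begin{lemma}\label{lem-star}
If a cycle has weight $\Delta$ and its heading satisfies $|\theta|\le\pi/8$, then its periodic extension is the curvature of a simple closed curve, $100$ times as long as the cycle.
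\end{lemma}

\begin{proof}
Let $\ell$ be the length and $d$ the chord. Then $|\arg d|\le\pi/8$ and $\ell\le2|d|$. The shift by $\ell$ acts on the curve as the rotation through $\Delta$ about a point $c$, where $d=(e^{i\Delta}-1)(\gamma(0)-c)$. For $0\le s\le\ell$ we get $|\gamma(s)-\gamma(0)|\le2\Delta|\gamma(0)-c|$. Hence $\arg(\gamma(s)-c)$ is within $\arcsin2\Delta$ of $\arg d-\pi/2-\Delta/2$. The argument of $\gamma'/(\gamma-c)$ thus differs from $\pi/2$ by at most $\pi/4+\Delta/2+\arcsin2\Delta<\pi/2$. So the polar angle about $c$ increases strictly, by exactly $\Delta$ in each period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Put $\eps=1/100$. Take a simple $N$-gon whose exterior angles are less than $\eps$ in absolute value, the first being negative and the sum of the first two positive. One is obtained from a regular polygon with many sides by pushing a vertex just past the segment joining its neighbours. Round off the corners smoothly. In the middle of the side before the $j$th corner, replace a short segment by the graph $y=\chi(x/\eta)(x^3/6+jx^4)$, where $\chi$ is a cutoff function equal to $1$ near $0$ and $\eta$ is small.

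This gives a smooth simple curve $\Gamma_0$ with marked parameters $t_1,\dots,t_N$, at which $\sigma=(0,1)$ and $\ddot\kappa=24j$. The $N$ branches of the signature through $(0,1)$ are pairwise transverse. The intervals $A_j=[t_j,t_{j+1}]$ satisfy
\[
\int_{A_j}|\kappa|<\eps,\qquad \int_{A_1}\kappa<0<\int_{A_1\cup A_2}\kappa .
\]
Let $\mathcal U$ be a small $C^3$ neighbourhood of $\Gamma_0$. For $\Gamma\in\mathcal U$ the branches are graphs of continuous functions, uniformly close to those of $\Gamma_0$. So the $j$th and $k$th branches still meet, at parameters close to $t_j$ and $t_k$. Fix one such meeting for each pair.

A cyclic word in the $A_j$ that starts with $A_1$ now defines a cycle based at the middle of $A_1$. To pass from $A_{j-1}$ to $A_k$, we continue along $\Gamma$ if $k=j$, and otherwise change branches at the chosen meeting. Consider the cycles
\[
u=A_1,\qquad v=A_1A_2,\qquad w_j=A_1A_jA_{j+1}\quad(j\in\Z/N\Z).
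\]
If $\mathcal U$ is small, each has total absolute curvature less than $3\eps$, and $\omega(u)<0<\omega(v)$. The portraits of the $w_j$ cover $S_\Gamma$. Take each $w_j$ once, $p$ copies of $u$, and $q$ copies of $v$. The total weight is
\[
\Omega=p\,\omega(u)+q\,\omega(v)+\textstyle\sum_j\omega(w_j).
\]
Since $3\eps<\Delta$, for every large $p$ there is a $q$ with $0<\Omega<\Delta$.

Whenever $0\le\Omega\le\Delta$, order the cycles as follows. Take one of negative weight if the running sum is positive, and one of non-negative weight otherwise, until one kind is exhausted; then append the rest. The running sums stay in $[-3\eps,\Delta+3\eps]$. We obtain a cycle $k$ with portrait $S_\Gamma$ and $|\theta|\le\Delta+6\eps$. Suppose that positive cycles with portraits in $S_\Gamma$ and with total weight $\Delta-\Omega$ are inserted into $k$. Then $|\theta|\le2\Delta+6\eps<\pi/8$, and Lemma~\ref{lem-star} gives a simple closed curve with signature $S_\Gamma$. For large $p$ it is longer than $\Gamma$, so it is a mate. It remains to make up the deficit $\Delta-\Omega$ in each case.

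(a) Insert a constant function of the required length at a maximum of $k$.

(b) Start from a normal $\Gamma\in\mathcal U\cap\mathcal I^\nu$. The cycle $u$ changes branches at a parameter near $t_2$. Using Lemma~\ref{lem-normal}, rotate a neighbourhood of that point through a small angle $a$. This adds $a$ to $\omega(u)$ and does not change $\omega(v)$. The $\omega(w_j)$ vary continuously and stay bounded by $3\eps$. For large $p$, the intermediate value theorem gives $a=O(1/p)$ with $\Omega=\Delta$. Nothing needs to be inserted, so the mate of the perturbed curve is non-degenerate.

(c) Shrinking $\mathcal U$, we may fix $c>0$ with $\max\kappa>c$ throughout $\mathcal U$. The condition $|V\cap[0,L]|<1/n$ is open, and it is dense because normal curves satisfy it. We claim that on an open dense subset of $\mathcal U$ some restriction $c_n$ of $\kappa$ is a cycle of length less than $1/n$ with $c_n>c$.

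Start from a smooth normal curve. Choose $a<b$ close to a maximum of $\kappa$, one on each side, with $\kappa(a)=\kappa(b)$. Write the curve near $\gamma(b)$ as a graph over its tangent and add $\chi(x/\eta)(Ax^3+Bx^4)$, where $6A=\dot\kappa(a)-\dot\kappa(b)$. Then $\sigma(a)=\sigma(b)$, and for suitable $B$ this is a transverse crossing off the axis. The $C^3$ size of the change is $O(|A|+|B|\eta)$, which is as small as we wish. The crossing persists under $C^3$-small perturbations, and this proves the claim.

Thus a residual set of curves in $\mathcal U$ are thin and have cycles $c_n$ for all $n$. The weights $\omega(c_n)$ are positive and tend to $0$, so a greedy choice gives integers $m_n\ge0$ with $\sum m_n\omega(c_n)=\Delta-\Omega$. Insert $m_n$ copies of $c_n$ at a parameter where $\sigma_k$ equals the base point of $c_n$, in the order of $n$ when parameters coincide. The total inserted length is at most $\Delta/c$. The resulting map into $S_\Gamma$ is continuous, because the diameters of the inserted portraits tend to $0$. Its first component is a primitive of the second, since this holds for $k$ and for each $c_n$, and $\int c_n'=0$. So it comes from a cycle. The critical set of this cycle is a countable union of null sets, and the mate is thin.
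\end{proof}

\section{Undecidability for quivers with one vertex}\label{sect-undec}

A \emph{bump} is a $C^\infty$ arc that vanishes to infinite order at both ends and has no zero and exactly one critical point in between. Its portrait is a \emph{petal}. A \emph{bouquet} is a finite set of bumps whose petals meet only at the origin. It is a quiver with one vertex, as in \cite[Section 4]{GK}, and the union $S$ of its petals is a closed phase portrait. By Lemma~\ref{lem-path}, every thin closed curve with signature $S$ is given by a word in the bumps, so it is non-degenerate and $C^\infty$.

Equality of computable real numbers is already undecidable, so a meaningful statement needs exact data. Let $\mathbb A$ be the set of real algebraic numbers. By the Lindemann--Weierstrass theorem \cite[Theorem 1.4]{B}, the numbers $e^{i\alpha}$ with $\alpha\in\mathbb A$ are linearly independent over $\overline\Q$. Let $\K$ be the field they generate over $\Q(i)$. Clearing denominators shows that
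\begin{equation}\label{eq-LW}
\text{algebraic numbers linearly independent over $\Q(i)$ remain so over $\K$.}
\end{equation}
A bouquet is \emph{given exactly} if we have programs computing its bumps, their derivatives, and their lengths to any precision, and also explicit expressions for the weights in $\mathbb A+2\pi\Z$ and for the chords in the field $\overline\Q\,\K$. One can then decide whether any given word closes up.

\begin{theorem}[No effective criterion]\label{thm-undec}
There is an integer $N$ such that both of the following problems are undecidable for exactly given bouquets with $N$ petals.
\begin{enumerate}
\item[(a)] Given also a word that describes a simple closed curve $\Gamma$ with signature $S$, decide whether $\Gamma$ has a simple non-degenerate mate.
\item[(b)] Decide whether $S$ is the signature of a simple closed non-degenerate curve.
\end{enumerate}
\end{theorem}

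The group $\Z\wr\Z$ consists of the pairs $(f,m)\in\Z[X^{\pm1}]\times\Z$, with $(f,m)(f',m')=(f+X^mf',m+m')$. Lohrey, Steinberg, and Zetzsche \cite{LSZ} proved that it has a fixed finitely generated submonoid $M$ in which membership is undecidable. So Theorem~\ref{thm-undec} follows from the next statement, with $\iota=1$ for (a) and $\iota=0$ for (b).

\begin{proposition}\label{prop-reduction}
From $g\in\Z\wr\Z$ and $\iota\in\{0,1\}$ one can compute an exactly given bouquet, with a fixed number of petals, that has the following property. The number of congruence classes of simple closed thin curves with signature $S$ is infinite if $g\in M$, and equals $\iota$ if $g\notin M$. For $\iota=1$, a word independent of $g$ describes one such curve.
\end{proposition}

\subsection{Encoding the monoid by small angles}

The obvious embedding $X\mapsto e^{i\eps}$ of $\Z\wr\Z$ produces unbounded headings, and we would lose control of self-intersections. We therefore represent the position $l\in\Z$ by the angle $\eps\{l\sqrt2\}$, where braces denote the fractional part.

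\begin{lemma}\label{lem-lift}
There is an integer $n$ with the following property. From $g$ and a rational $\eps>0$ one can compute $P^*\in\K\setminus\{0\}$ and pairs $(P_j,\beta_j)\in\K\times\Z[\sqrt2]$, $0\le j\le n$, with $|\beta_j|<1$ and $(P_0,\beta_0)=(P_1,\beta_1)=(0,0)$, such that:
\begin{enumerate}
\item[(i)] if $g\in M$, then $(P^*,0)$ is a product of elements $(P_j,\eps\beta_j)$, $j\ge1$, whose partial products all have second component in $[0,\eps)$;
\item[(ii)] if $(P^*,0)$ is a product of elements $(P_j,\eps(\beta_j+a))$ with arbitrary integers $a$, then $g\in M$.
\end{enumerate}
The numbers $|P^*|$ and $|P_j|$ have a bound computable from $g$ alone.
\end{lemma}

\begin{proof}
Let $g=(f,m)$. Allow coefficients in $\Z[i]$, let $M'$ be generated by $M$ and $(i,-m)$, and put $F=f+iX^m\ne0$. Then $g\in M$ if and only if $(F,0)\in M'$. Indeed, $(F,0)=g\cdot(i,-m)$. Conversely, imaginary parts show that a product equal to $(F,0)$ uses the new generator once and has the form $(f_1,m)(i,-m)(f_2,0)$, with outer factors in $M$. Then $g=(f_2,0)(f_1,m)\in M$.

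A \emph{lift} of a generator $(\sum_kc_kX^k,m')$ of $M'$ is any pair $(\sum_kc_ke^{i\eps b_k},\beta)$ with $b_k\in k\sqrt2+\Z$ and $\beta\in m'\sqrt2+\Z$, all of absolute value less than $1$. The number of lifts is bounded independently of $g$. List them as $(P_j,\beta_j)$, $2\le j\le n$, padding the list with $(0,0)$. For $F=\sum F_kX^k$, put $P^*=\sum F_ke^{i\eps\{k\sqrt2\}}$.

For (i), write $(F,0)$ as a product of generators. If the factors before a given one have total second component $l$, choose its lift with
\[
b_k=\{(l+k)\sqrt2\}-\{l\sqrt2\},\qquad \beta=\{(l+m')\sqrt2\}-\{l\sqrt2\}.
\]
The angles telescope, and the product is $(P^*,0)$.

For (ii), send $e^{i\eps(a+b\sqrt2)}$ to $X^b$ in the first component and $\eps(a+b\sqrt2)$ to $b$ in the second, where $a,b\in\Z$. By the linear independence of the exponentials, this defines a homomorphism on the group generated by the elements in (ii). It maps them into $M'$ and maps $(P^*,0)$ to $(F,0)$.
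\end{proof}

\subsection{Construction of the bouquet}

Let $\phi$ be the multiple of $\exp(-1/(s(1-s)))$ on $[0,1]$ with integral $1$. A \emph{model bump} is a function $a\phi(s/\ell)$. It has amplitude $a\ne0$, length $\ell$, and weight $\omega=a\ell$. The function $\phi'/\phi$ is a decreasing bijection $(0,1)\to\R$, and $H=\phi\circ(\phi'/\phi)^{-1}$ is positive, even, and decreasing on $[0,\infty)$. Away from the origin the petal has the equation $x=aH(\ell y/x)$. Hence
\begin{equation}\label{eq-nest}
\text{if $0<a<a'$ and $\ell\ge\ell'$, the petal $(a,\ell)$ lies strictly inside the petal $(a',\ell')$,}
\end{equation}
apart from the origin. Negative amplitudes give the mirror images in the left half-plane.

\begin{lemma}\label{lem-adjust}
Let $k$ be a model bump of length $\ell$. Every element near $h(k)$ is the holonomy of a bump $k+\psi$, where $\psi$ is supported in $[\ell/4,\ell/3]$ and tends to $0$ in $C^1$ as the element tends to $h(k)$. For a fixed computable $k$, the function $\psi$ is computable from the element.
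\end{lemma}

\begin{proof}
The derivative of $h$ at $k$ is
\[
\psi\mapsto\Bigl(i\int\psi(s)(\gamma(\ell)-\gamma(s))\,ds,\ \int\psi\Bigr).
\]
It is onto, because $\gamma$ is not straight on $[\ell/4,\ell/3]$, so that $1,\operatorname{Re}\gamma,\operatorname{Im}\gamma$ are linearly independent there. Apply the inverse function theorem on the span of three suitable computable smooth functions. Its proof by contraction computes the inverse on a fixed neighbourhood. Since $k$ and $k'$ do not vanish on the support, $k+\psi$ is a bump for small $\psi$.
\end{proof}

\emph{Large letters.} Substitute $t=\int_0^s\phi-\frac12$ and write $ds=\Psi(t)\,dt$. The function $\Psi$ is even and strictly increasing on $[0,\frac12)$. The chord of a model bump is
\begin{equation}\label{eq-chord}
2\ell e^{i\omega/2}\int_0^{1/2}\Psi(t)\cos\omega t\,dt .
\end{equation}
For $0<\omega<\pi$ choose
\[
a(\omega)=\frac{\int_0^{1/2}\Psi(t)\cos\omega t\,dt}{\int_0^{1/2}\cos\omega t\,dt},\qquad \ell(\omega)=\frac{\omega}{a(\omega)} .
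\]
The holonomy is then $(i(1-e^{i\omega}),\omega)$, the same as for an arc of the unit circle. If $\omega<\omega'<\pi$, the ratio $\cos\omega't/\cos\omega t$ is strictly decreasing on $[0,\frac12]$. By Chebyshev's integral inequality, $a(\omega)$ is strictly decreasing, and so $\ell(\omega)$ is increasing. By \eqref{eq-nest}, these petals meet only at the origin.

As models for four letters $p,q,r,z$, take the bumps of this family with weights $\pi/5$, $4\pi/5$, $2\pi/5$, $3\pi/5$. Like the cogs in \cite[Section 5]{MN}, they can be permuted freely. In particular, the models of $pqrz$ and $prqz$ are simple closed convex curves.

\emph{Small letters.} Let $\delta,\tau>0$ be rational. The letters $x_0,\dots,x_n$ have models of length $\tau$, with weight $-\delta$ for $x_0$ and $(j+1)\delta$ for $x_j$, $j\ge1$. The model of $\bar x_j$ is the negative of that of $x_j$. We require $\tau<\ell(\pi/5)$ and $\delta/\tau>2a(\pi/5)$. By \eqref{eq-nest}, the $N=2n+6$ models form a bouquet. The petal $(2a(\pi/5),\ell(\pi/5))$ separates the large letters from the small ones, so the room for perturbing the large letters does not depend on $\delta$ and $\tau$. Put
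\[
Y=x_1\cdots x_n\,x_0\,\bar x_n\cdots\bar x_1\,\bar x_0 .
\]

\emph{Exact holonomies.} Choose $\omega_p,\omega_q,\omega_r\in\mathbb A$ near the model weights, with $1,\sqrt2,\omega_p,\omega_q,\omega_r$ linearly independent over $\Q$. Then $\lambda=\omega_p+\omega_q$ is near $\pi$. Choose algebraic numbers $t_p,t_0,\dots,t_n$ near the model chords of $p,x_0,\dots,x_n$, and $t$ near $i$, with $1,t,t_p,t_0,\dots,t_n$ linearly independent over $\Q(i)$. As in the Magnus embedding, the coefficients of these numbers in a chord will record the headings at which the letters occur.

Let $\delta/\eps$ be a large integer, and apply Lemma~\ref{lem-lift}. Put $\omega_0=-\delta$ and $\omega_j=(j+1)\delta+\eps\beta_j$ for $j\ge1$. We prescribe
\begin{align*}
h(x_j)&=(t_j+\eps P_j,\ \omega_j), & h(\bar x_j)&=(-e^{-i(\lambda+\omega_j)}t_j,\ -\omega_j),\\
h(p)&=(t_p,\ \omega_p), & h(q)&=(t(1-e^{i\omega_q}),\ \omega_q),\\
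h(r)&=\Bigl(t(1-e^{i\omega_r})+\frac{\iota\,\eps P^*e^{-i\omega_p}}{1-e^{i\omega_q}},\ \omega_r\Bigr),
\end{align*}
and we define $h(z)$ by
\begin{equation}\label{eq-z}
(\eps P^*,0)\,h(pqrY)\,h(z)=(0,2\pi).
\end{equation}
Thus $\omega_z=2\pi-\omega_p-\omega_q-\omega_r$. We also have
\begin{equation}\label{eq-swap}
d(prq)-d(pqr)=e^{i\omega_p}\bigl[(1-e^{i\omega_q})d(r)-(1-e^{i\omega_r})d(q)\bigr]=\iota\,\eps P^* .
\end{equation}

The choices are made in the following order. First fix a small $\eta>0$, the permitted $C^1$ distance of the large letters from their models. Next fix $\delta$ and $\tau$ so that the length and total absolute curvature of $Y$ are much smaller than $\eta$. Then fix the algebraic numbers sufficiently near their targets. None of this depends on $g$. Finally compute a sufficiently small $\eps$ from the bound in Lemma~\ref{lem-lift}.

Each prescribed holonomy is then as near to that of its model as required. For $\bar x_j$ this follows from \eqref{eq-chord}, since $\lambda$ is near $\pi$. For $z$ it follows from \eqref{eq-z}, since $h(Y)$ is near the identity. Lemma~\ref{lem-adjust} realizes the holonomies by bumps. Only a compact part of each petal, away from the origin, is moved, and only slightly. So we obtain an exactly given bouquet.

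\subsection{The words that close up}

\begin{lemma}\label{lem-sound}
If $g\notin M$ and a simple closed thin curve has signature $S$, then $\iota=1$ and the word of the curve is $prqYz$, up to a cyclic permutation.
\end{lemma}

\begin{proof}
The word has weight $\pm2\pi$. Since $\pi$ is transcendental, the weight is $2\pi$ and $z$ occurs once. The weights of the small letters lie in $\Lambda=\Q+\Q\sqrt2$, so each of $p,q,r$ also occurs once. Write the word as $Uz$. By \eqref{eq-z},
\begin{equation}\label{eq-U}
d(U)=\eps P^*+d(pqrY).
\end{equation}
The chord of a word is the sum of the terms $e^{i\alpha}d(y)$ over the occurrences of letters $y$, where $\alpha$ is the heading at the start of the occurrence. By \eqref{eq-LW}, we may compare the coefficients of $1,t,t_p,t_0,\dots,t_n$ in \eqref{eq-U}.

Let $\alpha_p,\alpha_q,\alpha_r$ be the starting headings of $p,q,r$ in $U$. The coefficient of $t_p$ gives $\alpha_p=0$. The coefficient of $t$ gives
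\[
e^{i\alpha_q}(1-e^{i\omega_q})+e^{i\alpha_r}(1-e^{i\omega_r})=e^{i\omega_p}-e^{i(\omega_p+\omega_q+\omega_r)} .
\]
By the linear independence of the exponentials, one of $\alpha_q,\alpha_r$ equals $\omega_p$. The equation then determines the other, so $(\alpha_r,\alpha_q)=(\omega_p,\omega_p+\omega_r)$ or $(\alpha_q,\alpha_r)=(\omega_p,\lambda)$. Accordingly
\[
U=u_0\,p\,u_1\,r\,u_2\,q\,u_3\qquad\text{or}\qquad U=u_0\,p\,u_1\,q\,u_2\,r\,u_3,
\]
where the $u_k$ are words in the small letters and $u_0,u_1,u_2$ have weight zero.

To the coefficient of $t_j$, an occurrence of $x_j$ at heading $\alpha$ contributes $e^{i\alpha}$, and an occurrence of $\bar x_j$ contributes $-e^{i(\alpha-\lambda-\omega_j)}$. The starting headings in $u_k$ lie in a single class $c_k$ modulo $\Lambda$. So $u_k$ contributes positive terms in the class $c_k$ and negative terms in the class $c_k-\lambda$. In the two cases, $(c_0,c_1,c_2,c_3)$ is
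\[
(0,\ \omega_p,\ \omega_p+\omega_r,\ \lambda+\omega_r)\qquad\text{or}\qquad(0,\ \omega_p,\ \lambda,\ \lambda+\omega_r).
\]
The eight classes $c_k$ and $c_k-\lambda$ are distinct, except that $c_0=c_2-\lambda$ in the second case. On the right of \eqref{eq-U} only $Y$ contributes, in the classes $c_3$ and $c_3-\lambda$.

It follows that $u_3$ contains each small letter once, at the same heading as in $Y$. Measured from the start of $Y$, these headings are $\Sigma_j$ and $\Sigma_j-\delta$ for $0\le j\le n$, where $\Sigma_j=\omega_1+\dots+\omega_j$. They are distinct, since $\omega_j>\delta$ for $j\ge1$. So the current heading always determines the next letter, and $u_3=Y$.

In the second case it also follows that $u_1$ is empty, that $u_0$ has only unbarred letters, and that $u_2$ has only barred letters. Equation \eqref{eq-U} becomes $d(u_0)+e^{i\lambda}d(u_2)=\eps P^*$. The coefficient of $1$ shows that the product of the $(P_j,\omega_j)$ along $u_0$ is $(P^*,0)$. Since $\delta\in\eps\Z$, Lemma~\ref{lem-lift}(ii) gives $g\in M$, a contradiction.

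In the first case $u_0,u_1,u_2$ are empty, so $U=prqY$. Comparing \eqref{eq-U} with \eqref{eq-swap} gives $\iota=1$.
\end{proof}

\subsection{Simplicity of the closed curves}

\begin{proof}[Proof of Proposition~\ref{prop-reduction}]
If $\iota=1$, the word $prqYz$ closes up by \eqref{eq-z} and \eqref{eq-swap}, and it contains every letter. For small $\eta$ its curve is $C^1$-close to the convex model of $prqz$, so it is simple. With Lemma~\ref{lem-sound}, this settles the case $g\notin M$.

Let $g\in M$. In the product of Lemma~\ref{lem-lift}(i), replace each factor $(P_j,\eps\beta_j)$ by $x_jx_0^{j+1}$. This gives a word $c$ of weight zero whose headings lie in $[0,(n+2)\delta]$. The coefficient of $1$ in $d(c)$ is $\eps P^*$. For a word $u$ in the unbarred letters, let $\bar u$ be the reversed word with all letters barred. If $u$ has weight zero, the terms in $t_0,\dots,t_n$ cancel in $d(u)+e^{i\lambda}d(\bar u)$. So, with $v_-=x_0^2x_1$ and $v_+=x_1x_0^2$,
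\begin{equation}\label{eq-return}
d(c)+e^{i\lambda}d(\bar c)=\eps P^*,\qquad d(v_\pm)+e^{i\lambda}d(\bar v_\pm)=0 .
\end{equation}
By \eqref{eq-z} and \eqref{eq-return}, for all $J,J'\ge0$ the word
\[
W=B\;pq\;B'\;rYz,\qquad B=v_-^J\,c\,v_+^{J'},\quad B'=\bar v_-^J\,\bar c\,\bar v_+^{J'},
\]
gives a closed curve with signature $S$. We show that it is simple for every large $J$ and a suitable $J'$. Start the curve at $0$ with heading $0$, and call the imaginary part the height. Below, $o(1)$ denotes quantities that tend to $0$ with $\eta$, uniformly in $g$ and $J$.

The headings of $v_-$ lie in $[-2\delta,0]$ and those of $v_+$ in $[0,2\delta]$. So the height decreases along each $v_-$ and increases along each $v_+$, by fixed positive amounts. Take $J$ large, and let $J'$ be the largest integer for which $B$ ends at height at most $0$. Since $c$ has fixed length, all of $B$ has height at most $0$. It ends at height greater than $-3\tau$.

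The model of $pqrz$ is a convex curve whose halves $pq$ and $rz$ join $0$ to $2i$ and $2i$ to $0$. Its two points with vertical tangent are interior to $q$ and $z$, at heights strictly between $0$ and $2$. The two \emph{caps} $pq$ and $rYz$ of $W$ are within $o(1)$, in $C^1$, of horizontal translates of these halves. In particular each cap is embedded, and $B'$ starts and ends at height $2+o(1)$. By \eqref{eq-return}, each block $\bar v_-$ of $B'$ raises the height by a fixed amount, and each block $\bar v_+$ lowers it. These blocks have length $3\tau$, and $\bar c$ has fixed length. So for large $J$ all of $B'$ has height at least $2-o(1)$.

The headings are $o(1)$ on $B$, $\pi+o(1)$ on $B'$, and $7\pi/5+o(1)$ on $Y$. Hence $W$ has exactly two points with vertical tangent, and they divide it into two graphs over the real axis. The graph containing $B$ has height at most $2-b$, and the graph containing $B'$ has height at least $b$, where $b>0$ depends only on the model. For small $\eta$, therefore, neither $B$ nor $B'$ meets the opposite graph. A self-intersection could involve only the caps. But each cap is embedded, and their horizontal distance tends to infinity with $J$.

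So $W$ is simple for all large $J$. The lengths of these curves tend to infinity, which gives infinitely many congruence classes.
\end{proof}

\begin{remark}
All thin closed curves whose signature is a given bouquet have the same set $\{(\kappa,\dot\kappa,\dots,\kappa^{(m)})\}$, for every $m$. So Theorem~\ref{thm-undec} also holds for the higher order signatures considered in \cite{KK}.
\end{remark}

\end{document}
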